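\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{emp}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\idealn}{\mathfrak{n}}
\newcommand{\primid}{\mathfrak{p}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Discriminant groups for arbitrary $p$-groups]
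{Discriminant groups of wild quotient singularities for arbitrary $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-trivial finite $p$-group. For $p$ odd, we show that the discriminant groups of the singularities $k[[u,v]]^G$ in characteristic $p$, for actions ramified precisely at the origin, are exactly the finite abelian groups killed by $|G|$, and that every linking pairing on such a group occurs. We obtain a similar classification for all cyclic groups of order divisible by $p$. When ramification in codimension $1$ is allowed, we determine the discriminant groups for every $p$-group and every prime. For $p=2$ and actions ramified precisely at the origin, we show that the answer depends on more than the order of $G$, and we find it for the Klein four-group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is concerned with the \emph{wild quotient singularities} $A^G$, where $A=k[[u,v]]$ is a power series ring over an algebraically closed field of characteristic $p>0$, and $G$ is a finite group of $k$-automorphisms whose order is divisible by $p$. The exceptional curves on a resolution of $\Spec A^G$ span a negative-definite lattice $\Lambda$. The \emph{discriminant group}
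$$
\Phi(A^G):=\Lambda^\vee/\Lambda
$$
carries a non-degenerate symmetric \emph{linking pairing} with values in $\QQ/\ZZ$, and neither depends on the resolution. We ask which groups and pairings arise from a given $G$. The main case is that of actions \emph{ramified precisely at the origin}, meaning that $(\sigma u-u,\sigma v-v)$ is primary to the maximal ideal for each $\sigma\neq 1$.

Most earlier work deals with $G=\ZZ/p\ZZ$. Then $\Phi(A^G)\simeq(\ZZ/p\ZZ)^s$ by a result of Lorenzini \cite[Theorem 2.6]{Lo13}. Products of curves give exactly the exponents $s\geq2$ with $s\not\equiv1$ modulo $p$ (\cite{Lo18}, \cite{Mit}). For $p$ odd, Lorenzini and Schr\"oer \cite{LS23} obtained all the remaining exponents, using actions ramified in codimension $1$ when $s>1$. They conjectured that actions ramified precisely at the origin suffice. Further intersection matrices for $\ZZ/p\ZZ$ are constructed in \cite{Lo25}. For larger groups, the results known to us concern special examples, such as the rational double points (\cite{Ar77}, \cite{LMM}) and the quotients of products of curves studied by Ito and Schr\"oer (\cite{IS12}, \cite{IS15}).

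Our main result answers the question for all $p$-groups in odd characteristic.

\medskip\noindent
{\bf Theorem (see \ref{odd}).}
{\it Let $p$ be odd, and let $G$ be a non-trivial finite $p$-group. A finite abelian group with a non-degenerate symmetric pairing is isomorphic to $\Phi(A^G)$, for some action of $G$ ramified precisely at the origin, if and only if it is killed by $|G|$.}
\medskip

Thus only the order of $G$ matters. For instance, every such $G$ is the local fundamental group of a quotient singularity with unimodular intersection matrix. The conjecture of Lorenzini and Schr\"oer follows from the case $|G|=p$. The proof also accommodates a cyclic tame quotient, and in particular covers all wild cyclic quotient singularities in odd characteristic.

\medskip\noindent
{\bf Theorem (see \ref{odd}).}
{\it Let $p$ be odd, and let $G$ be cyclic of order $mp^r$, with $p\nmid m$ and $r\geq1$. The discriminant groups of the actions of $G$ ramified precisely at the origin are exactly the groups $\ZZ/m\ZZ\oplus\Psi$, with $\Psi$ finite and killed by $p^r$.}
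\medskip

If the action may ramify in codimension $1$, as in the main theorem of \cite{LS23}, then no restriction on $p$ is needed.

\medskip\noindent
{\bf Theorem (see \ref{ramified}).}
{\it Let $p$ be any prime, and let $G$ be a finite $p$-group. The discriminant groups of the faithful actions of $G$ are exactly the finite abelian groups killed by $|G|$.}
\medskip

For $p=2$ and actions ramified precisely at the origin there are parity obstructions, and our classification is not complete.

\medskip\noindent
{\bf Theorem (see \ref{even} and \ref{klein}).}
{\it Let $p=2$, let $G$ be a non-trivial finite $2$-group, and consider the actions of $G$ ramified precisely at the origin. Every group $\Psi\oplus\Psi$ with $\Psi$ finite and killed by $|G|$ is a discriminant group, and in every discriminant group the number of cyclic summands of order $|G|$ is even. For $G=(\ZZ/2\ZZ)^2$, only the groups $\Psi\oplus\Psi$ occur.}
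\medskip

The rational double point $E_7^3$ is a quotient by $\ZZ/4\ZZ$ with discriminant group $\ZZ/2\ZZ$. Hence the two groups of order four behave differently.

We do not compute any resolution graph. We start from an action of the infinitesimal group scheme $\alpha_q$, where $q$ is the order of the $p$-group, and exchange its composition factors one at a time for those of the group. Each exchange perturbs a purely inseparable cover. It alters a given resolution essentially at one point only, where a singularity of Brieskorn type appears, and the lattice of this singularity splits off as an orthogonal summand. We can make that summand unimodular, or use it to enlarge the discriminant group.

The equations for a single exchange are modeled on the moderately ramified actions of \cite{LS20}, which go back to Artin \cite{Ar75} for $p=2$. The use of Brieskorn singularities to produce discriminant groups comes from \cite{LS23}. The idea of replacing a purely inseparable extension by a Galois extension with a prescribed group has a precedent in Saltman's work on $p$-algebras \cite{Sal}.

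Section \ref{sec.disc} contains the necessary conditions. Sections \ref{sec.brieskorn} and \ref{sec.perturb} provide the local computation and the comparison of lattices. The exchange is constructed in Section \ref{sec.frames} and analyzed in Section \ref{sec.step}. The theorems above are proved in Sections \ref{sec.main} to \ref{sec.klein}.

\section{Discriminant groups}\label{sec.disc}

\begin{emp}\label{conventions}
By a \emph{singularity} we mean a complete normal local noetherian $k$-algebra $B$ of dimension two with residue field $k$. It may be regular. Let $\Lambda$ be the lattice of exceptional divisors on a resolution. We endow $\Phi(B):=\Lambda^\vee/\Lambda$ with the pairing $\langle x,y\rangle:=-(x\cdot y)\bmod\ZZ$, and write $\perp$ for orthogonal sums.

On normal surfaces we use Mumford's rational intersection numbers \cite{Mum}. A Weil divisor $D$ on $\Spec B$ has a rational pull-back $\overline D+D_{\rm exc}$, where $\overline D$ is the strict transform and $D_{\rm exc}\in\Lambda^\vee$. Sending $D$ to the class $[D]$ of $D_{\rm exc}$ defines a surjection $\Cl(B)\to\Phi(B)$ (\cite[14.4]{Lip}). If $D$ and $D'$ have no common component, their local intersection number is $(D\cdot D')=(\overline D\cdot\overline{D'})-(D_{\rm exc}\cdot D'_{\rm exc})$, so that
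$$
\langle[D],[D']\rangle\equiv(D\cdot D')\mod\ZZ.
$$
Pulling back along a finite cover multiplies intersection numbers by the degree.

For brevity, an action ramified precisely at the origin is called \emph{isolated}. We include the action of the trivial group. Throughout, $q$ is a power of $p$, $P$ is a finite $p$-group, and $C$ is a cyclic group of order $m$ prime to $p$.
\end{emp}

\begin{proposition}\label{necessary}
Let $G=P\rtimes C$ act faithfully on $A$, and set $\Phi:=\Phi(A^G)$.
\begin{enumerate}[\rm (i)]
\item The group $\Phi$ is killed by $|G|$.
\item If the action is isolated, the prime-to-$p$ part of $\Phi$ is isomorphic to $C$.
\item If the action is isolated, $p=2$ and $P\neq1$, then the $2$-part of $\Phi$ has an even number of cyclic summands of order $|P|$.
\end{enumerate}
\end{proposition}

\proof
Let $D$ be a Weil divisor on $\Spec A^G$, with pull-back $\divi(f)$ on $\Spec A$. Then $|G|D$ is the divisor of the norm of $f$. This gives (i) (compare \cite[Theorem 2.6]{Lo13}).

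(ii) The cover is \'etale in codimension $1$, so the cocycle $\sigma f/f$ identifies $\Cl(A^G)$ with
$$
H^1(G,A^\times)=\Hom(C,k^\times)\oplus H^1(G,1+\maxid_A).
$$
The second summand is $p$-primary. It thus suffices to show that if the cocycle is a character $\chi$ and $[D]=0$, then $\chi=1$. Choose $u,v$ to be eigenvectors of $C$. Let $D'$ be the image of the curve $v=0$, and move $D$ so that it does not contain $D'$. Then $(D\cdot D')=j/|G'|$, where $j$ is the order of the series $f(u,0)$ and $G'\supset C$ is the stabilizer of the curve. Hence $m$ divides $j$. So $C$ fixes the leading term of $f(u,0)$, and $\chi=1$.

(iii) Suppose first that $G=\langle\sigma\rangle$ has order $2$. We claim that $\langle[D],[D]\rangle=0$. The unit $w:=f/\sigma f$ has norm $1$, and if $w=1$ then $D$ is principal. Otherwise put $f_a:=a+w\sigma(a)$ for $a\in A$, so that $f_1\neq0$. Since $f_a/f$ is invariant, each non-zero $f_a$ defines the pull-back of a divisor $D_a$ linearly equivalent to $D$. The traces $a+\sigma a$ form an ideal of finite colength in $A^G$, so we can choose $a$ with $a+\sigma a$ coprime to $f_1$. From $f_a=af_1+w(a+\sigma a)$ we get
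$$
(D_1\cdot D_a)=\tfrac12\dim_kA/(f_1,a+\sigma a)=(D_1\cdot\divi(a+\sigma a))\in\ZZ,
$$
which proves the claim.

In general, pull back to the quotient by an involution of $G$. The claim shows that $\frac{|G|}2\langle x,x\rangle=0$ for all $x\in\Phi$. So $\frac{|P|}2\langle\ ,\ \rangle$ induces a non-degenerate alternating form on the quotient of the $2$-part of $\Phi$ by its $\frac{|P|}2$-torsion. The dimension of this $\FF_2$-vector space is the number in question.
\qed

\section{Singularities of Brieskorn type}\label{sec.brieskorn}

Let $q>1$. The resolution of $Z^q=s^c+t^d$ is described in \cite[Section 5]{LS23}. We need the linking pairing, and we must allow terms of higher weight. For this we use the weighted blow-up, in the spirit of \cite{OW}.

\begin{lemma}\label{bound}
Let $f\in k[[s,t]][Z]$ be monic of degree $q$. Suppose that for some positive weights $w_s,w_t,w_Z$ with greatest common divisor $1$, its initial form is $f_0=Z^q-\varphi(s,t)$, and that $S:=k[s,t,Z]/(f_0)$ is smooth outside the origin. For a closed point $Q\in\Proj S$, let $n_Q$ be the greatest common divisor of the weights of the variables not vanishing at $Q$. Then $B:=k[[s,t]][Z]/(f)$ is a singularity, and
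$$
|\Phi(B)|\leq\frac{q}{w_sw_t}\prod_Q n_Q.
$$
\end{lemma}

\proof
Let $I_j\subset B$ be the weight filtration. Its graded ring is the normal domain $S$, so $B$ is a normal domain. Put $\mathscr R:=\bigoplus_{j\in\ZZ}I_j\varpi^{-j}$, with $\varpi$ of degree $-1$, so that $\mathscr R/(\varpi)=S$. The weighted blow-up $X:=\Proj\mathscr R_{\geq0}$ has the irreducible exceptional curve $D=\Proj S$. The functions $s$ and $t$ vanish along $D$ to orders $w_s$ and $w_t$, and their strict transforms are disjoint. Hence
$$
q=\dim_kB/(s,t)=-w_sw_t(D\cdot D).
$$

Let $Q\in D$ correspond to the homogeneous prime $\primid\subset\mathscr R$, and let $\mathscr R'$ be the homogeneous localization at $\primid$. It contains a unit $\mu$ of degree $n_Q$, and $\mathscr R'/\primid\mathscr R'=k[\mu^{\pm1}]$. Since $S$ is smooth outside the origin, $\primid\mathscr R'$ is generated by $\varpi$ and one further homogeneous element. So $\mathscr R'/(\mu-1)$ is a two-dimensional regular local ring, graded by $\ZZ/n_Q\ZZ$, with homogeneous parameters and with degree zero part $\O_{X,Q}$. Thus $\widehat\O_{X,Q}$ is a Hirzebruch--Jung singularity whose class group has order at most $n_Q$. Resolving these points and replacing the strict transform of $D$ by its rational pull-back, we find
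$$
|\Phi(B)|=|(D\cdot D)|\prod_Q|\Phi(\widehat\O_{X,Q})|,
$$
and the bound follows.
\qed

\medskip
For positive integers $g$ and $\theta$ prime to $p$, let $\Theta(q,g,\theta)$ denote the group $(\ZZ/q\ZZ)^{g-1}$ with the pairing
$$
\langle e_i,e_j\rangle=\theta(1-g\delta_{ij})/q.
$$
It is non-degenerate, because $\det(1-g\delta_{ij})=\pm g^{g-2}$ for $g\geq2$.

\begin{proposition}\label{brieskorn}
Let $c,d\geq1$ be prime to $p$, set $g:=\gcd(c,d)$, and let $\upsilon\in k[[s,t]]$ be a unit. In each of the following cases $B:=k[[s,t]][Z]/(f)$ is a singularity.
\begin{enumerate}[\rm (i)]
\item If $f=Z^q-s^c-\upsilon t^d$, then $\Phi(B)\simeq\Theta(q,g,cd/g^2)$.
\item If $g=1$, and $f$ is monic of degree $q$ and differs from $Z^q-s^c-\upsilon t^d$ by terms of weight greater than $qcd$ for $(w_s,w_t,w_Z)=(qd,qc,cd)$, then $\Phi(B)=0$.
\item If $f=Z^q-s(s^q+\upsilon t^d)$, then $\Phi(B)\simeq\ZZ/q\ZZ$.
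\end{enumerate}
\end{proposition}

\proof
Extracting a $d$-th root of $\upsilon$, we may assume that $\upsilon=1$. In (i) and (ii), write $c=gc'$ and $d=gd'$, and use the weights $(qd',qc',gc'd')$. There are $g$ points with $Z=0$, one with $s=0$, and one with $t=0$. They have $n_Q=q$, $c'$ and $d'$, respectively. Lemma \ref{bound} gives $|\Phi(B)|\leq q^{g-1}$, which proves (ii).

In (i), the plane curve $s^c+t^d=0$ has $g$ branches, any two of which have intersection number $c'd'$. Their pull-backs have the form $qD_1,\ldots,qD_g$, with $\sum D_i=\divi(Z)$. Thus $(D_i\cdot D_j)=c'd'/q$ for $i\neq j$, and $e_i\mapsto[D_i]$ defines a map $\Theta(q,g,c'd')\to\Phi(B)$ that respects the pairings. It is therefore injective, and it is bijective by the bound.

In (iii), use the weights $(qd,q^2,(q+1)d)$. There are three points where a variable vanishes, with $n_Q=q^2$, $q$ and $d$. So $|\Phi(B)|\leq q$. The two components of $\divi(Z)$ have intersection number $d/q$, so $\Phi(B)$ has an element of order at least $q$.
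\qed

\section{Perturbing inseparable covers}\label{sec.perturb}

\begin{lemma}\label{perturb}
Let $O$ be a normal noetherian domain with field of fractions $K_0$, and let $0\neq\delta\in O$. Let $M$ be a finite $O$-subalgebra of $K_0[Z]/(Z^q-\xi)$ with $M[1/\delta]=O[1/\delta][Z]$. Then the following holds for all large $\ell$ and all $e\in\delta^\ell O[Z]$ of degree less than $q$.

Identify $K_0[Z]/(Z^q-\xi)$ with $K_0[Z]/(Z^q-\xi-e)$ as vector spaces, using the basis $1,\ldots,Z^{q-1}$. Then $M$ corresponds to a subalgebra $M'$, and $M'/\delta^2M'=M/\delta^2M$ as $O$-algebras. If $M$ is regular, then $M'$ is regular at all primes containing $\delta$.
\end{lemma}

\proof
Fix finitely many generators of the $O$-module $M$. The coordinates of the difference between the old and the new product of two generators are fixed polynomials over $O[1/\delta]$ in the coefficients of $e$, without constant term. For $\ell$ large, these differences therefore lie in $\delta^2M$. This proves the first two assertions. Corresponding primes containing $\delta$ then have the same cotangent space. They also have the same height, since $\delta$ is not a zero-divisor in either ring.
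\qed

\begin{emp}\label{setting}
Let $T$ be a singularity with field of fractions $K_0$, and let $B$ be its normalization in a field $K=K_0[Z]/(Z^q-\xi)$. Let $Y$ be a resolution of $\Spec B$. Denote by $W$ the scheme with the same underlying space as $Y$ and with structure sheaf $\O_Y\cap K_0$. This sheaf contains $\O_Y^q$. So $W$ is normal, it is proper and birational over $\Spec T$, and $Y$ is its normalization in $K$.

Let $\Gamma\subset W$ be an irreducible curve that is not exceptional. Since $T$ is complete, $\Gamma$ meets the exceptional locus in a single point $Q$. Finally, let $0\neq\delta\in\maxid_T$ be such that $B[1/\delta]=T[1/\delta][Z]$.
\end{emp}

\begin{proposition}\label{comparison}
Let $\ell$ be large, and let $e(Z)$ be a polynomial of degree less than $q$ with coefficients in $\delta^\ell H^0(W\smallsetminus\Gamma,\O_W)$. Then $K':=K_0[Z]/(Z^q-\xi-e)$ is a field. Let $B'$ and $Y'$ be the normalizations of $T$ and $W$ in $K'$. If $Y'$ has a single point $Q'$ over $Q$, and the exceptional curves of $Y'$ are Cartier at $Q'$, then
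$$
\Phi(B')\simeq\Phi(B)\perp\Phi(\widehat\O_{Y',Q'}).
$$
\end{proposition}

\proof
Apply Lemma \ref{perturb} to $\O_Y$ over each member of a finite affine open cover of $W\smallsetminus\Gamma$. At the generic point of an exceptional curve of $W$, the perturbed algebra is a discrete valuation ring, so $K'$ is a field. Along $\delta=0$ the perturbed algebra is regular, and hence agrees with $\O_{Y'}$. Therefore $Y'$ is regular outside $Q'$, and the subschemes $\delta=0$ of $Y$ and $Y'$ are isomorphic over $W\smallsetminus\Gamma$.

In particular, each exceptional curve $D_i\subset W$ has pull-backs $n_iE_i$ on $Y$ and $n_iE_i'$ on $Y'$, with $E_i$ and $E_i'$ integral and with the same $n_i$. It follows that
$$
(E_i'\cdot E_j')=q(D_i\cdot D_j)/n_in_j=(E_i\cdot E_j).
$$
Now resolve $Q'$. Since the $E_i'$ are Cartier, their total transforms together with the new curves form a basis of the exceptional lattice. This lattice is thus the orthogonal sum of the lattices of $Y$ and of $Q'$.
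\qed

\section{Framed actions}\label{sec.frames}

Fix a faithful character $\lambda\colon C\to k^\times$, and let $G=P\rtimes C$. A vector on which $C$ acts through $\lambda^j$ is said to have \emph{type} $j\in\ZZ/m\ZZ$. It is a \emph{semi-invariant} if it is moreover fixed by $P$. A reader interested only in $p$-groups may take $m=1$ and ignore all types.

\begin{emp}\label{frame}
Put $x:=u^q$, $y:=v^q$ and $R:=k[[x,y]]\subset A$. A \emph{frame of level $q$} for $G$ consists of an isolated action of $G$ on $A$ and elements $a,b\in R$, such that:
\begin{enumerate}[\rm (i)]
\item $u$ and $v$ have type $1$, and $\sigma u-u$ and $\sigma v-v$ lie in $R$ for all $\sigma\in P$;
\item $a$ and $b$ are semi-invariants of the same type, and form a system of parameters of $R$.
\end{enumerate}
The $q$-th power map is an equivariant isomorphism of rings $A\to R$, so the action on $R$ is isolated as well. Set $z:=bu-av$. The ring $R[z]$ is stable under $G$. For $q=1$ it equals $A$. For $q>1$ it is the hypersurface
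$$
z^q=b^qx-a^qy,
$$
which is smooth outside $a=b=0$ and hence normal. We call $B:=R[z]^G$ the \emph{singularity of the frame}. At level $1$ it is $A^G$. One may think of $R[z]$ as the ring of invariants for the action $(u,v)\mapsto(u+ta,v+tb)$ of $\alpha_q$, but we shall not need this.
\end{emp}

\begin{lemma}\label{start}
For each $q>1$, the group $C$ has a frame of level $q$ whose singularity has discriminant group killed by $m$.
\end{lemma}

\proof
Let $C$ act on $u$ and $v$ through $\lambda$, and take $a=y^{2m}$ and $b=x^m$. The exponents in $z^q=x^{qm+1}-y^{2qm+1}$ are coprime, so $\Phi(R[z])=0$ by Proposition \ref{brieskorn}. Pulling back divisors to $R[z]$, we see that $m$ kills the pairing on $\Phi(R[z]^C)$.
\qed

\begin{emp}\label{step setting}
Until the end of Section \ref{sec.step}, let $N\subset P$ be a normal subgroup of $G$ of order $1$ or $p$. Set $\overline G:=G/N$ and $\overline P:=P/N$. Fix a frame of level $q>1$ for $\overline G$, with the notation of \ref{frame}, and put
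$$
F:=\Frac R,\qquad T:=R^{\overline G},\qquad K_0:=\Frac T,\qquad q':=q/|N|.
$$
Let $\eta:=0$ if $N=1$, and $\eta:=1$ otherwise, and consider the additive polynomials
$$
\phi_\alpha(X):=X^q-\eta\,\alpha^{q-q'}X^{q'}.
$$
If $N\neq1$, then $N$ is central in $P$, and we identify it with $\FF_p$. The group $C$ acts on it through some power $\lambda^\iota$, and $\iota(p-1)\equiv0$ modulo $m$. We let $\tau\in C$ act on cochains $\rho\colon P\to R$ by $(\tau\rho)_\sigma:=\tau(\rho_{\tau^{-1}\sigma\tau})$. The cocycle $r_\sigma:=\sigma u-u$ then has type $1$.
\end{emp}

\begin{lemma}\label{lifting}
Suppose that $N\neq1$. Let $\alpha\in R$ run through a sequence of semi-invariants of type $1+\iota$ that tends to $0$. For almost all terms there are a cocycle $\rho\colon P\to R$ of type $1$ and an element $x'\in R$ of type $q$ with
$$
\rho_\nu=\nu\alpha\quad(\nu\in N)\qquad\text{and}\qquad\sigma x'-x'=\phi_\alpha(\rho_\sigma)\quad(\sigma\in P),
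$$
and such that $\rho\to r$ and $x'\to x$ in the $\maxid_R$-adic topology.
\end{lemma}

\proof
Let $\idealn$ be the maximal ideal of $S:=R^{\overline P}$. Since the action is isolated, some power $\idealn^j$ lies in the image of the trace, and so kills $H^1(\overline P,R)$ and $H^2(\overline P,R)$. Consider the exact sequence of $S$-modules
$$
H^1(P,R)\longrightarrow\Hom(N,S)\longrightarrow H^2(\overline P,R).
$$
It shows that for each member $\alpha_i$ of a finite generating set of $\idealn^j$, the map $\nu\mapsto\nu\alpha_i$ extends to a cocycle on $P$. By the Artin--Rees Lemma, $\alpha$ is an $S$-linear combination of the $\alpha_i$ with coefficients tending to $0$. So $\nu\mapsto\nu\alpha$ extends to a cocycle tending to $0$. As $\nu\mapsto\nu\alpha$ has type $1$, we may replace this cocycle by its component of type $1$. Adding $r$ gives $\rho$.

The cocycle $\psi_\sigma:=\phi_\alpha(\rho_\sigma)-r_\sigma^q$ tends to $0$. It has type $q$, because $\iota(q-q')\equiv0$ modulo $m$. It vanishes on $N$, and so lies in the finite $S$-module $Z^1(\overline P,R)$. By Artin--Rees again, $\psi\in\idealn^{i+j}Z^1(\overline P,R)$ with $i\to\infty$. So $\psi$ is the coboundary of an element $x_1\in\idealn^iR$, which we may take of type $q$. Since $\sigma x-x=r_\sigma^q$, the element $x':=x+x_1$ has the required properties.
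\qed

\begin{emp}\label{new ring}
Let $(a',b')$ run through a sequence of systems of parameters of $R$ that tends to $(0,0)$. Assume that $a'$ and $b'$ are semi-invariants of the same type, and that this type is $1+\iota$ if $N\neq1$. Lemma \ref{lifting}, applied to $(u,a')$ and to $(v,b')$, gives cocycles $\rho,\rho'$ and elements $x',y'$. If $N=1$, we simply take the coboundaries of $u$ and $v$ for $\rho$ and $\rho'$, and set $x':=x$ and $y':=y$. Define
$$
A':=R[U,V]/(\phi_{a'}(U)-x',\ \phi_{b'}(V)-y').
$$
We extend the action of $G$ on $R$ to $A'$ by giving $U$ and $V$ type $1$, and by setting $\sigma U:=U+\rho_\sigma$ and $\sigma V:=V+\rho'_\sigma$ for $\sigma\in P$. This is well defined, since both relations are semi-invariants. The element $z':=b'U-a'V$ is fixed by $N$, and satisfies
\begin{equation}\label{new equation}
\phi_{a'b'}(z')=b'^qx'-a'^qy'.
\end{equation}
\end{emp}

\begin{proposition}\label{new frame}
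For almost all terms of the sequence, $A'=k[[U,V]]$, and the action together with $a',b'$ is a frame of level $q'$ for $G$. The element $z'$ has degree $q$ over $F$, and the singularity $B'$ of this frame is the normalization of $T$ in $F(z')^{\overline G}$.
\end{proposition}

\proof
The ring $A'$ is free of rank $q^2$ over $R$, and $A'/\maxid_RA'=k[U,V]/(U^q,V^q)$. For almost all terms, $x'$ and $y'$ generate $\maxid_R$. They lie in $(U,V)$, so $A'=k[[U,V]]$. The same argument shows that $R':=R[U^{q'},V^{q'}]$ equals $k[[U^{q'},V^{q'}]]$. Since $R\subset R'$, conditions (i) and (ii) of \ref{frame} hold.

The action is isolated. Indeed, an element of $G\smallsetminus N$ already has an isolated fixed point on $\Spec R$, and a non-trivial element of $N$ has fixed ideal $(a',b')$.

The field $\Frac A'=F(z',U)$ has degree $q^2$ over $F$, and each of $z'$ and $U$ has degree at most $q$. So $F(z')$ has degree $q$ over $F$ and index $q$ in $\Frac A'$. The field $\Frac R'[z']$ has index $q'$, and $N$ acts faithfully on it. Its fixed field thus has index $q$ and contains $F(z')$, so it equals $F(z')$.
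\qed

\section{The discriminant group of the new frame}\label{sec.step}

We now choose $a'$ and $b'$ so as to control $\Phi(B')$. Recall that $B$ is the singularity of the given frame for $\overline G$.

\begin{theorem}\label{step}
Keep the assumptions of {\rm\ref{step setting}}. Let $g$ and $\theta$ be positive integers prime to $p$, with $g=1$ if $N\neq1$. Then $G$ has a frame of level $q'$ whose singularity $B'$ satisfies
$$
\Phi(B')\simeq\Phi(B)\perp\Theta(q,g,\theta).
$$
\end{theorem}

\proof
We first construct the data of \ref{setting}, then choose $a'$ and $b'$, and finally verify the hypotheses of Proposition \ref{comparison}.

\begin{emp}\emph{An exceptional curve.}
Let $1\neq\sigma\in\overline P$. Then $u\,\sigma v-v\,\sigma u\neq0$. Otherwise $\sigma u=wu$ and $\sigma v=wv$ with $w\in1+\maxid_A$, and the fixed ideal would be contained in $(w-1)$. The substitution $(v,b)\mapsto(v+\gamma u,b+\gamma a)$ with $\gamma\in k$ preserves the conditions in \ref{frame}, and it changes neither $z$ nor $u\,\sigma v-v\,\sigma u$. So we may assume that $v$ divides none of these elements. Then $y$ divides neither $b$ nor any $\sigma y$ with $1\neq\sigma\in\overline P$.

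Choose a large integer $\beta$ with
$$
\beta\equiv q\mod m\qquad\text{and}\qquad\beta\equiv\theta mg^2\mod q.
$$
Let $\ord$ be the monomial valuation on $F$ with $\ord x=q$ and $\ord y=\beta$. An element of $R$ not divisible by $y$ has bounded order as $\beta$ grows. Hence we may assume that
\begin{equation}\label{orders}
\ord(b^qx)<\beta\qquad\text{and}\qquad\ord(\sigma y)<\beta\quad(1\neq\sigma\in\overline P).
\end{equation}

The extension $T\subset B$ is purely inseparable of degree $q$; a generator is given in \ref{away} below. Choose a resolution $Y$ of $\Spec B$ such that the restriction of $\ord$ to $K_0$ is centered at a curve of the associated model $W$ of $\Spec T$. Let $\widetilde W$ be the normalization of $W$ in $F$, and let $E\subset\widetilde W$ be the curve belonging to $\ord$. By \eqref{orders}, the stabilizer of $E$ in $\overline G$ is $C$. The function field of $E$ is generated by $x^\beta/y^q$, which has type $0$. So $C$ fixes $E$ pointwise, and $E$ has ramification index $m$ over $W$.

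Fix non-zero $\epsilon_1,\epsilon_2\in T$ with $\ord(\epsilon_1/\epsilon_2)=m$. Fix also a non-zero semi-invariant $\mu\in R$ of type $1$, for instance a suitable power of $\prod_{\sigma\in\overline P}\sigma x$.
\end{emp}

\begin{emp}\emph{The curve $\Gamma$.}
Let $\widetilde Q$ be a general point of $E$, with image $Q\in W$. Near $\widetilde Q$, the scheme $\widetilde W$ agrees with the weighted blow-up of $R$, and the functions $b,\mu,\epsilon_1,\epsilon_2$ have no zeros outside $E$. The stabilizer of $\widetilde Q$ is $C$. Since $p\nmid\beta$, the completed local ring at $\widetilde Q$ has coordinates $s_0,t$ with
$$
y=t^\beta\qquad\text{and}\qquad x=t^q(\gamma^q+s_0),\qquad\gamma\in k^\times.
$$
Here $t$ is an eigenvector of $C$. The unit $x/t^q$ must have type $0$, so $s_0$ has type $0$ and $t$ has type $1$. By \eqref{orders}, the element $s:=s_0-(a/bt)^qy$ is congruent to $s_0$ modulo $t$, and it has type $0$. Thus
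\begin{equation}\label{coordinates}
\widehat\O_{\widetilde W,\widetilde Q}=k[[s,t]],\qquad\widehat\O_{W,Q}=k[[s,t^m]],\qquad x/t^q-(a/bt)^qy=\gamma^q+s.
\end{equation}

The kernel of the finite map $R\to k[[s,t]]/(s)$ is a $C$-stable prime ideal of height one. It is generated by an eigenvector $h_1$ of $C$. As $R$ is complete, the strict transform $\widetilde\Gamma\subset\widetilde W$ of $h_1=0$ is a single branch. It meets the exceptional locus only at $\widetilde Q$, where it is given by $s=0$. Let $\Gamma$ be its image in $W$.

The function $y$ has order $\beta$ on $\widetilde\Gamma$. So $h_1(x,0)$ has order $\beta$ in $x$, and $h_1$ has type $q\beta$. Therefore
$$
h:=\prod_{\sigma\in\overline P}\sigma h_1
$$
is a semi-invariant whose type is prime to $m$. The other conjugates of $\widetilde\Gamma$ avoid $\widetilde Q$. So in $k[[s,t]]$, the element $h$ is the product of $s$, a power of $t$, and a unit.
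\end{emp}

\begin{emp}\emph{The parameters $a'$ and $b'$.}
Fix $M\geq1$ such that $b^{mM}/h$ vanishes along every exceptional curve of $\widetilde W$. All the data chosen so far remain fixed. Let $n$ tend to infinity in an arithmetic progression on which $g$ divides
$$
c:=qn+1,
$$
and on which $h^nb$ has type $1+\iota$ if $N\neq1$. This is possible because $g=1$ in the latter case. Put
$$
\epsilon:=\mu^i\,b^{mMn}\,\epsilon_1^j\,\epsilon_2^{c-j},\qquad a':=h^na+\epsilon,\qquad b':=h^nb,
$$
where $0\leq i<m$ is the type of $h^nb$, and where $0\leq j<c$ is specified below. The element $\epsilon$ is divisible by $b$. It is coprime to $h$, being a semi-invariant that does not vanish on $\widetilde\Gamma$. So no prime factor of $h$ or of $b$ divides $a'$. Hence $(a',b')$ is a sequence as in \ref{new ring}.

The element $(\epsilon/b't)^qy$ has type $0$, so its order along $E$ is $md$ for an integer $d$. We have $md\equiv\beta$, and thus $d\equiv\theta g^2$, modulo $q$. Increasing $j$ by one increases $d$ by $q$, which is prime to $c$. We choose $j$ so that $d\equiv g$ modulo $c$. Then
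\begin{equation}\label{exponents}
p\nmid cd,\qquad\gcd(c,d)=g,\qquad cd/g^2\equiv\theta\mod q.
\end{equation}
Moreover, $d>0$ for large $n$, and $d/c$ is bounded because $\ord\epsilon=O(n)$.
\end{emp}

\begin{emp}\label{away}\emph{The cover away from $\Gamma$.}
Put $\delta:=h^m\in T$. We say that a sequence in $R[1/h]$ tends to $0$ if its order along every exceptional curve of $\widetilde W$ tends to infinity. This holds for $\epsilon/h^n$, and for any sequence in $R$ that tends to $0$ in the $\maxid_R$-adic topology.

The ring $R[1/h]$ is Galois over $T[1/\delta]$ with group $\overline G$. Fix an element $\omega\in R[1/h]$ of trace $1$, and an integer $l$ such that $h^lz$ has type $0$. Consider the $C$-invariant elements
$$
\zeta:=h^l(bu-av)\qquad\text{and}\qquad\zeta':=h^{l-n}z'=h^l\bigl(bU-(a+\epsilon/h^n)V\bigr).
$$
For $\sigma\in\overline G$, the difference $\sigma\zeta'-\zeta'$ lies in $R[1/h]$, and it tends to $\sigma\zeta-\zeta$ by Lemma \ref{lifting}. By \eqref{new equation}, the minimal equation of $\zeta'$ over $F$ is
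$$
\phi_{h^la'b}(\zeta')=h^{lq}\bigl(b^qx'-(a+\epsilon/h^n)^qy'\bigr),
$$
and this tends to the minimal equation of $\zeta$. Now form the invariant
$$
Z:=\sum_{\sigma\in\overline G}\sigma(\omega\zeta)=\zeta+\sum_{\sigma\in\overline G}\sigma(\omega)(\sigma\zeta-\zeta),
$$
and define $Z'$ from $\zeta'$ in the same way. Then $\xi:=Z^q$ lies in $T[1/\delta]$, and taking invariants gives
$$
B[1/\delta]=T[1/\delta][Z]\qquad\text{and}\qquad\Frac B'=K_0(Z').
$$
Since $Z'-\zeta'$ tends to $Z-\zeta$, the minimal polynomial of $Z'$ has the form $X^q-\xi-e(X)$, where the coefficients of $e$ lie in $T[1/\delta]$ and tend to $0$. The zeros of $\delta$ on the normal scheme $W\smallsetminus\Gamma$ are all exceptional. So for any given $\ell$, these coefficients lie in $\delta^\ell H^0(W\smallsetminus\Gamma,\O_W)$ once $n$ is large.
\end{emp}

\begin{emp}\emph{The cover at $Q$.}
Dividing \eqref{new equation} by $(b't)^q$ gives
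$$
\phi_{a'/t}(z'/b't)=x'/t^q-(a/bt)^qy'-(\epsilon/b't)^qy'.
$$
Consider the $C$-invariant element $X:=s^n(z'/b't-\gamma)$. Using \eqref{coordinates}, we obtain
\begin{equation}\label{local equation}
X^q-\kappa_1s^{n(q-q')}X^{q'}=s^c+\kappa_2s^{c-1}+\upsilon\,(t^m)^d,
\end{equation}
where
\begin{gather*}
\kappa_1:=\eta\,(a'/t)^{q-q'},\qquad
\kappa_2:=(x'-x)/t^q-(a/bt)^q(y'-y)+\kappa_1\gamma^{q'},\\
\upsilon\,t^{md}:=-(s^n\epsilon/b't)^qy'.
\end{gather*}
All these coefficients have type $0$. For large $n$, the element $y'$ is a unit times $t^\beta$, so $\upsilon$ is a unit of $k[[s,t^m]]$. Furthermore, $\kappa_1$ and $\kappa_2$ are divisible in $k[[s,t^m]]$ by $(t^m)^{\ell_n}$, with $\ell_n\to\infty$.

Give $s,t^m,X$ the weights $qd,qc,cd$. The terms of \eqref{local equation} involving $\kappa_1$ and $\kappa_2$ have weights at least
$$
qcd+qc\,\ell_n-(q-q')d\qquad\text{and}\qquad qcd+qc\,\ell_n-qd.
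$$
Since $d/c$ is bounded, both exceed $qcd$ for large $n$. If $N=1$, then in fact $\kappa_1=\kappa_2=0$. So Proposition \ref{brieskorn}\,(i) applies if $N=1$, and part (ii) applies if $N\neq1$. By \eqref{exponents}, equation \eqref{local equation} defines a singularity with discriminant group $\Theta(q,g,\theta)$.

This ring is normal and finite over $\widehat\O_{W,Q}$, and $X$ generates the base change of $\Frac B'$ to $\Frac\widehat\O_{W,Q}$. As normalization commutes with completion, the ring is the completion of $Y'$ over $Q$. In particular, there is a single point $Q'$ over $Q$. Modulo $t^m$, the equation becomes $X^q=s^c$, which defines an integral curve. So the exceptional curve through $Q'$ is the Cartier divisor $t^m=0$.
\end{emp}

The theorem now follows from Propositions \ref{comparison} and \ref{new frame}.
\qed

\section{Actions ramified precisely at the origin}\label{sec.main}

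In this section $G=P\rtimes C$ is \emph{supersolvable}, with $P\neq1$. This means that there is a chain $P=P_0\supset P_1\supset\dots\supset P_r=1$ of normal subgroups of $G$ with successive quotients of order $p$. Examples are the non-trivial $p$-groups, their products with $C$, and thus all cyclic groups of order divisible by $p$.

\begin{proposition}\label{realization}
Let $\Psi$ be a finite orthogonal sum of groups $\Theta(q,g,\theta)$, where each $q$ divides $|P|$. Then there is an isolated action of $G$ on $A$ such that the $p$-part of $\Phi(A^G)$ is isomorphic to $\Psi$, together with its pairing.
\end{proposition}

\proof
Start with the frame of level $|P_0|$ for $G/P_0=C$ given by Lemma \ref{start}. Its discriminant group has trivial $p$-part. Suppose that we have a frame of level $|P_i|$ for $G/P_i$, with $i<r$. For each summand of $\Psi$ with $q=|P_i|$, apply Theorem \ref{step} with $N=1$ to add this summand. Then apply it with $N=P_i/P_{i+1}$ and $g=1$. This gives a frame of level $|P_{i+1}|$ for $G/P_{i+1}$, without changing the discriminant group. We end with a frame of level $1$ for $G$, whose singularity is $A^G$.
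\qed

\begin{theorem}\label{odd}
Let $p$ be odd. A finite abelian group is isomorphic to $\Phi(A^G)$ for some action of $G$ ramified precisely at the origin if and only if it has the form $C\oplus\Psi$, with $\Psi$ killed by $|P|$. Any non-degenerate symmetric pairing on $\Psi$ can be prescribed.
\end{theorem}

\proof
The condition is necessary by Proposition \ref{necessary}. For $p$ odd, a non-degenerate symmetric pairing on a finite abelian $p$-group is an orthogonal sum of pairings on cyclic groups \cite{Wall}. The pairing on $\Theta(q,2,\theta)=\ZZ/q\ZZ$ is given by $-\theta/q$, so each cyclic summand has this form. Now apply Propositions \ref{realization} and \ref{necessary}\,(ii).
\qed

\begin{theorem}\label{even}
Let $p=2$. For each finite abelian group $\Psi$ killed by $|P|$, there is an action of $G$ ramified precisely at the origin with $\Phi(A^G)\simeq C\oplus\Psi\oplus\Psi$. For every action ramified precisely at the origin, the $2$-part of $\Phi(A^G)$ is killed by $|P|$ and has an even number of cyclic summands of order $|P|$.
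\end{theorem}

\proof
The group underlying $\Theta(q,3,1)$ is $(\ZZ/q\ZZ)^2$. Apply Propositions \ref{realization} and \ref{necessary}.
\qed

\section{Actions ramified in codimension one}\label{sec.ramified}

Here $p$ is arbitrary. Call a singularity $B$ \emph{radical of degree $q$} if it is the normalization of a ring $R=k[[x,y]]$ in a field $K=F[Z]/(Z^q-\xi)$, where $F=\Frac R$. A finite purely inseparable extension $K/F$ is simple if and only if $[K:K^pF]\leq p$. Since $[K:K^p]=p^2$, this holds if and only if one of $x,y$ is not a $p$-th power in $K$. We always choose the coordinates so that $x\notin K^p$.

\begin{lemma}\label{galois}
Let $B$ be radical of degree $q$, and let $G$ be any group of order $q$. Then $B\simeq A^G$ for a faithful action of $G$ on $A$.
\end{lemma}

\proof
We may assume that $q>1$. The regular ring $M:=R^{1/q}$ has degree $q$ over $B$, so its field of fractions is $K[X]/(X^q-x)$. Choose $0\neq\delta\in\maxid_B$ with $M[1/\delta]=B[1/\delta][X]$.

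Every finite $p$-group is a Galois group over $k((\pi))$, by \cite{Witt}. After changing the uniformizer $\pi$, an extension with group $G$ is given by an Eisenstein polynomial
$$
X_1^q+\sum_{0<i<q}c_iX_1^i-\pi,\qquad c_i\in\pi k[[\pi]].
$$
Embed $k[[\pi]]$ into $B$ by $\pi\mapsto\delta^{\ell q}x$, and substitute $X_1=\delta^\ell X$. Base change gives a $G$-Galois algebra $K[X]/(X^q-x-e)$ with $e\in\delta^\ell B[X]$. For large $\ell$, Lemma \ref{perturb} shows that this algebra is spanned by a finite $B$-subalgebra $M'$ that is local and regular. Thus $M'\simeq k[[u,v]]$ is the normalization of $B$ in a Galois extension with group $G$.
\qed

\begin{lemma}\label{adding}
Let $B$ be radical of degree $q$. Then $B$ is also radical of degree $pq$. If $q>1$, there is a radical singularity $B'$ of degree $q$ with $\Phi(B')\simeq\Phi(B)\oplus\ZZ/q\ZZ$.
\end{lemma}

\proof
For the first assertion, replace $R$ by $k[[x,y^p]]$.

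For the second, we may assume that $\xi\in\maxid_R$. A repeated prime factor of $\xi+\rho^q$, with $\rho\in R$, divides both partial derivatives of $\xi$. There are only finitely many such primes. Choose $\rho_0\in\maxid_R$ divisible by none of them. Each of them divides $\xi+\rho_0^{iq}$ for at most one $i$. So we may assume that $\xi$ is square-free.

Let $h$ be a prime factor of $\xi$. The ring $R[Z]$ is regular over the generic point of $h=0$. So there is a $\delta\in\maxid_R$ coprime to $h$ with $B[1/\delta]=R[1/\delta][Z]$. Choose $\epsilon\in R$ whose order on the branch $h=0$ is finite and prime to $p$.

Take an embedded resolution of $\xi\delta\epsilon=0$, with at least one blow-up. Let $\Gamma$ be the strict transform of $h=0$, and let $Q$ be its closed point. There are coordinates $s,t$ at $Q$ such that $\Gamma$ is $s=0$, the exceptional locus is $t=0$, and $\xi=st^i$. Blowing up $Q$ increases $i$ by one, so we may assume that $q$ divides $i$. The normalization in $K$ is then regular over $Q$. Resolving its other singularities gives $Y$ and $W$ as in \ref{setting}, with $T=R$ and $\widehat\O_{W,Q}=k[[s,t]]$.

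For large $\ell$, the constant polynomial $e:=\xi\epsilon\delta^{q\ell}/h^q$ satisfies the divisibility hypothesis of Proposition \ref{comparison}. At $Q$ we have
$$
\xi+e=(t^{i/q}/s)^q\cdot s(s^q+\upsilon t^d),
$$
with $\upsilon$ a unit and $d>0$ prime to $p$. So the completion of $Y'$ over $Q$ is the singularity of Proposition \ref{brieskorn}\,(iii). The divisor $t=0$ on it is the integral curve $Z^q=s^{q+1}$. Proposition \ref{comparison} now gives the assertion.
\qed

\begin{theorem}\label{ramified}
Let $G$ be a finite $p$-group. A finite abelian group is isomorphic to $\Phi(A^G)$ for some faithful action of $G$ on $A$ if and only if it is killed by $|G|$.
\end{theorem}

\proof
Necessity is Proposition \ref{necessary}\,(i). Conversely, start with a regular ring, which is radical of degree $1$. For $q=p,p^2,\ldots,|G|$ in turn, use Lemma \ref{adding} to raise the degree to $q$ and to add the required number of summands $\ZZ/q\ZZ$. Then apply Lemma \ref{galois}.
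\qed

\section{The Klein four-group}\label{sec.klein}

Let $p=2$. We show that the necessary condition in Theorem \ref{even} is not always sufficient. The additional obstruction comes from Noether's formula.

\begin{emp}
Let $B$ be a singularity. On a resolution, let $E$ be the exceptional locus and $K\in\Lambda^\vee$ the canonical cycle. The number
$$
\kappa(B):=K^2+e(E)-1,
$$
where $e$ now denotes the $\ell$-adic Euler characteristic, is independent of the resolution. It vanishes when $B$ is regular. For a normal projective surface $S$, Noether's formula on a resolution gives
\begin{equation}\label{noether}
K_S^2+e(S)+\sum_{Q\in S}\kappa(\widehat\O_{S,Q})\in12\ZZ.
\end{equation}
If $B$ is the quotient by an isolated action, we may take $E$ to be a tree of projective lines \cite[Theorem 2.8]{Lo13}. Then $\kappa(B)=K^2+\operatorname{rank}\Lambda$. By adjunction, $K\cdot x\equiv x^2$ modulo $2$ for all $x\in\Lambda$.
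\end{emp}

\begin{lemma}\label{kappa}
Let $B=A^G$, for an isolated action of $G$.
\begin{enumerate}[\rm (i)]
\item If $|G|=2$, then $\kappa(B)\in4\ZZ$.
\item If $|G|=4$, then $\kappa(B)$ is an integer, congruent modulo $2$ to the number of cyclic summands of order $2$ in $\Phi(B)$.
\end{enumerate}
\end{lemma}

\proof
(i) The formula of van der Blij \cite{vdB} for the negative-definite lattice $\Lambda$ reads
$$
\sum_{x\in\Lambda^\vee/\Lambda}\exp\bigl(\pi i(x^2+K\cdot x)\bigr)=|\Phi(B)|^{1/2}\exp\bigl(-\pi i\,\kappa(B)/4\bigr).
$$
The proof of Proposition \ref{necessary}\,(iii) shows that $x^2\in\ZZ$ for $x\in\Lambda^\vee$. Since $2x\in\Lambda$, we also have $K\cdot x\in\ZZ$. So the sum is real, and $\kappa(B)\in4\ZZ$.

(ii) As $\Phi(B)$ is killed by $4$, there is a Jordan splitting
$$
\Lambda\otimes\ZZ_2=\Lambda_0\perp\Lambda_1(2)\perp\Lambda_2(4)
$$
with each $\Lambda_i$ unimodular. The same proof gives $2\langle x,x\rangle=0$, so $\Lambda_2$ is even, and hence of even rank. The components of $K$ lie in $\Lambda_0$, $\Lambda_1$ and $\frac12\Lambda_2$. The last two therefore have even square. The first is a characteristic vector of $\Lambda_0$, so its square has the parity of $\operatorname{rank}\Lambda_0$. Thus $\kappa(B)\equiv\operatorname{rank}\Lambda_1$ modulo $2$.
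\qed

\begin{theorem}\label{klein}
Let $G=(\ZZ/2\ZZ)^2$. The discriminant groups of the actions of $G$ ramified precisely at the origin are exactly the groups $(\ZZ/2\ZZ)^{2i}\oplus(\ZZ/4\ZZ)^{2j}$ with $i,j\geq0$.
\end{theorem}

\proof
Let $B=A^G$. By Theorem \ref{even} and Lemma \ref{kappa}\,(ii), it suffices to show that $\kappa(B)$ is even. We extend the cover to a projective surface.

By \cite[Theorem 3.8]{Ar69} and resolution of singularities, there is a normal projective surface $S$ with a point $0$ such that $\widehat\O_{S,0}\simeq B$ and $S^*:=S\smallsetminus\{0\}$ is smooth. Let $U$ be the punctured spectrum of $B$. Choose a very ample sheaf $\shL=\O_S(L)$ with $H^i(S,\shL^j)=0$ for $i,j\in\{1,2\}$. Then $H^1(S^*,\shL^j)=H^1(U,\shL^j)$ for $j=1,2$, since both equal the second local cohomology at $0$. Choose sections $s_1,s_2$ of $\shL$ whose zero loci are smooth irreducible curves that avoid $0$ and meet transversally.

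Let $\mathscr G_i$ be the kernel of the homomorphism of group schemes $\shL\to\shL^2$ given by $z\mapsto z^2+s_iz$. Over $U$ it is $\ZZ/2\ZZ$. The map $H^1(U,\mathscr G_i)\to H^1(U,\shL)$ is injective, because $B$ is strictly henselian. The long exact sequences in flat cohomology therefore show that every $\ZZ/2\ZZ$-torsor over $U$ extends to a $\mathscr G_i$-torsor over $S^*$.

Write the given $G$-torsor over $U$ as a product of two $\ZZ/2\ZZ$-torsors, and extend them in this way for $i=1,2$. The extensions have local equations $z_i^2+s_iz_i=f_i$. We may add any global section of $\shL^2$ to $f_i$ without changing the torsor over $U$. Since $\shL^2$ generates $1$-jets, a general choice makes the differentials $df_i+z_i\,ds_i$ independent over each point of $s_1=s_2=0$. Both torsors and their fiber product are then smooth at the unique point above each such crossing.

The fiber product is Cohen--Macaulay, and it is \'etale over $s_1s_2\neq0$. Each curve on it lying over $s_i=0$ passes through the points above the crossings. So the fiber product is normal. Let $X$ be the normalization of $S$ in its function field. The group $G$ acts on $X$ through the translations $z_i\mapsto z_i+s_i$. Let $S_1,S_2,S_3$ be the quotients of $X$ by the three subgroups of order $2$, where $S_1$ and $S_2$ extend the two torsors. The map $X\to S_3$ is \'etale in codimension $1$.

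By adjunction, $K_{S_1}$ and $K_{S_2}$ are the pull-backs of $K_S+L$, and $K_X$ is the pull-back of $K_S+2L$. Moreover $K_{S_3}^2=K_X^2/2$. Hence
$$
K_X^2+2K_S^2-\sum_iK_{S_i}^2=4L^2.
$$
Decomposing the $\ell$-adic cohomology of $X$ according to the characters of $G$ gives
$$
e(X)+2e(S)-\sum_ie(S_i)=0.
$$
For $Q\in S$, let $\Delta_Q$ be the same linear combination of the numbers $\kappa$, summed over the points of the five surfaces lying over $Q$. Then \eqref{noether} yields $\sum_Q\Delta_Q\in4\ZZ$.

If the stabilizer of a point of $X$ over $Q$ is a proper subgroup of $G$, then the terms of $\Delta_Q$ cancel. At a crossing, only $S_3$ is singular, so $\Delta_Q\in4\ZZ$ by Lemma \ref{kappa}\,(i). The same lemma gives $\Delta_0\equiv2\kappa(B)$ modulo $4$. Therefore $\kappa(B)$ is even.
\qed

\begin{remark}
In characteristic $2$, the rational double point $E_7^3$ is the quotient of $k[[u,v]]$ by an action of $\ZZ/4\ZZ$ ramified precisely at the origin (\cite{Ar77}; see also \cite{LMM}). Its discriminant group is $\ZZ/2\ZZ$. So neither of the two conditions in Theorem \ref{even} describes the discriminant groups for all $2$-groups. We do not know the exact answer for a general $2$-group, or even for $\ZZ/4\ZZ$.
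\end{remark}

\end{document}
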